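# A short proof of the Mesland–Rennie theorem on noncommutative Levi-Civita connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland and Rennie characterised the concordant differential structures that admit a Hermitian torsion-free connection. Their proof rests on the theory of alternating projections in Hilbert $C^*$-modules. We replace that theory by a single operator inequality. We also give short proofs of their uniqueness theorem and of their theorem on $\theta$-deformations, the latter for tori of any rank. Finally, we show without concordance or any analytic hypothesis that a Hermitian torsion-free connection exists if and only if the quantum metric is closed.

## 1. Statements

### 1.1 Setting

Let $\mathcal B$ be a unital complex $*$-algebra. Following [MR], a *Hermitian differential structure* on $\mathcal B$ consists of the following data.

1. A bimodule $\Omega$ with a derivation $d:\mathcal B\to\Omega$ such that the elements $a\,db$ span $\Omega$, and an antilinear involution $\dagger$ satisfying $(axb)^\dagger=b^*x^\dagger a^*$ and $(db)^\dagger=-d(b^*)$.

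2. A $\mathcal B$-valued inner product on $\Omega$ satisfying
$$\langle x,yb\rangle=\langle x,y\rangle b,\qquad \langle x,y\rangle^*=\langle y,x\rangle,\qquad \langle bx,y\rangle=\langle x,b^*y\rangle,$$
which has a finite *frame* $(\omega_j)$. This means that $x=\sum_j\omega_j\langle\omega_j,x\rangle$ for all $x$.

3. A self-adjoint idempotent bimodule map $\Psi$ on $T^2$ that commutes with $\dagger$ and whose range contains the *junk*
$$J=\Big\{\sum da_i\otimes db_i:\ \sum a_i\,db_i=0\Big\}.$$

Here $T^k=\Omega^{\otimes_{\mathcal B}k}$, with $(x\otimes t)^\dagger=t^\dagger\otimes x^\dagger$ and $\langle x\otimes t,y\otimes t'\rangle=\langle t,\langle x,y\rangle t'\rangle$. Tensor products of frame elements form a frame of $T^k$. Finite frames belong to the standing setting of [MR, §2.2], and they make the inner product positive. The last identity in item 2 is used tacitly in [MR], as noted in [FMR, §2.2].

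Since $J\subset\operatorname{Im}\Psi$, the formula $d_\Psi(a\,db)=(1-\Psi)(da\otimes db)$ defines a map $\Omega\to T^2$. It satisfies $d_\Psi d=0$, and the Leibniz rule gives
$$
\begin{gathered}
d_\Psi(xb)=(d_\Psi x)b-(1-\Psi)(x\otimes db),\qquad d_\Psi(bx)=b\,d_\Psi x+(1-\Psi)(db\otimes x),\\
d_\Psi(x^\dagger)=(d_\Psi x)^\dagger .
\end{gathered}\tag{1}
$$

A *connection* is a linear map $\nabla:\Omega\to T^2$ with $\nabla(xb)=(\nabla x)b+x\otimes db$. Put $\langle x,y\otimes z\rangle=\langle x,y\rangle z$ for $x,y,z\in\Omega$. A connection is *Hermitian* if
$$d\langle x,y\rangle=\langle x,\nabla y\rangle-\langle y,\nabla x\rangle^\dagger,$$
and *torsion-free* if $(1-\Psi)\nabla=-d_\Psi$.

On $T^3$ define
$$P=\Psi\otimes1,\qquad Q=1\otimes\Psi,\qquad \mathrm{Sym}=\operatorname{Im}P\cap\operatorname{Im}Q,\qquad W=\sum_j d_\Psi\omega_j\otimes\omega_j^\dagger .$$
Then $P$ and $Q$ are self-adjoint idempotents, $\dagger P\dagger=Q$, and $PW=QW^\dagger=0$.

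The structure is *concordant* if
$$T^3=\mathrm{Sym}\oplus\big(\operatorname{Im}(1-P)+\operatorname{Im}(1-Q)\big).\tag{2}$$
In that case $\Pi$ denotes the projection onto the first summand. The algebra $\mathcal B$ is *local* if it is a dense $*$-subalgebra of a $C^*$-algebra $\overline{\mathcal B}$, and every matrix over $\mathcal B$ that is invertible over $\overline{\mathcal B}$ is invertible over $\mathcal B$.

### 1.2 The theorems

The main theorem of [MR] is the following.

**Theorem A** ([MR, §4.4]). *Let $\mathcal B$ be local, let the structure be concordant, and fix any frame. Then $1+\Pi-PQ$ and $1+\Pi-QP$ are invertible on $T^3$. A Hermitian torsion-free connection exists if and only if*
$$(1+\Pi-PQ)^{-1}(W+PW^\dagger)=(1+\Pi-QP)^{-1}(W^\dagger+QW).\tag{3}$$
*In particular, this condition, called $\dagger$-concordance, does not depend on the frame. When it holds, one such connection has connection form*
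$$A_0=-(1+\Pi-PQ)^{-1}(W+PW^\dagger)=-\sum_{n\ge0}(PQ)^n(W+PW^\dagger),\tag{4}$$
*where the series converges in norm.*

Connection forms are defined in (5) below. For the uniqueness statement, let $x,y\in\Omega$ and $t\in T^2$, and put
$$\alpha(t\otimes y)x=t\langle y^\dagger,x\rangle,\qquad \beta(y\otimes t)x=\langle x^\dagger,y\rangle t .$$
Thus each $C\in T^3$ gives a right linear map $\alpha(C)$ and a left linear map $\beta(C)$ from $\Omega$ to $T^2$.

A *braiding* is an invertible bimodule map $\sigma$ of $T^2$ with $\dagger\sigma\dagger=\sigma^{-1}$. A connection is a *$\dagger$-bimodule connection* for $\sigma$ if $\sigma\nabla=-\dagger\nabla\dagger$. Let $Z(\mathrm{Sym})$ be the space of elements of $\mathrm{Sym}$ that commute with $\mathcal B$.

**Theorem B** (sufficiency is in [MR, §5.2]). *A Hermitian torsion-free $\dagger$-bimodule connection for $\sigma$, if it exists, is unique if and only if $K=\alpha+\sigma^{-1}\beta$ is injective on $Z(\mathrm{Sym})$.*

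Next let $\mathbb T^r$ act smoothly and isometrically on a compact Riemannian manifold $(M,g)$, and let $\chi:\mathbb Z^r\times\mathbb Z^r\to U(1)$ be a bicharacter. Let $\mathcal B$ and $\Omega$ be the smooth complex functions and one-forms, with the usual $d$.

The deformed operations are defined on homogeneous elements and extended by Fourier series. A product of elements of degrees $m$ and $n$ is multiplied by $\chi(m,n)$. For a function $a$ of degree $m$, and one-forms $x,y$ of degrees $m,n$, put
$$a^*=\chi(m,m)\bar a,\qquad x^\dagger=-\chi(m,m)\bar x,\qquad \langle x,y\rangle=\chi(m,m-n)\,g(\bar x,y),$$
$$\sigma(x\otimes y)=\chi(m,n)\chi(n,m)^{-1}\,y\otimes x,\qquad \Psi=\tfrac12(1+\sigma).$$
For $r=2$ and $\chi(m,n)=e^{2\pi i\theta m_2n_1}$, this is the $\theta$-deformation of [MR, §6]. There the one-forms are represented faithfully on a Dirac bundle by twisted Clifford multiplication, which takes $db$ to the commutator of the Dirac operator with $b$.

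**Theorem C** ([MR, §6.4] for $r=2$). *These data form a $\dagger$-concordant Hermitian differential structure over a local algebra. It has exactly one Hermitian torsion-free $\dagger$-bimodule connection for $\sigma$. In a homogeneous frame stable under conjugation, the connection form is $-(1+4PQ)W$.*

Finally, return to an arbitrary Hermitian differential structure. Its *quantum metric* is $G=\sum_j\omega_j\otimes\omega_j^\dagger$. Define three-forms and an exterior derivative by
$$\Lambda^3=T^3/(\operatorname{Im}P+\operatorname{Im}Q),\qquad D:T^2\to\Lambda^3,\quad D(x\otimes y)=[\,d_\Psi x\otimes y-x\otimes d_\Psi y\,].$$

**Theorem D.** *The map $D$ is well defined, and a Hermitian torsion-free connection exists if and only if $DG=0$. In particular, one exists whenever $G\in J$.*

### 1.3 Previous work and what is new

Bhowmick, Goswami and Mukhopadhyay [BGM] proved existence and uniqueness for a class of centred bimodules, including deformations by free torus actions. Mesland and Rennie [MR] removed centredness and freeness. Flamant, Mesland and Rennie [FMR] later gave an algebraic existence proof for centred bimodules, and stress that it does not extend to non-centred ones. To my knowledge, the proof in [MR] is the only previous proof of Theorem A in full generality.

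That proof uses the alternating projection theorem and the Friedrichs angle for Hilbert $C^*$-modules from [MR1]. These rest on the local–global principle, a description of the Banach dual of a Hilbert module, von Neumann's theorem and Mazur's theorem. The conclusions must then be transferred from the completed module to $T^3$.

The new points are as follows.

- **Theorem A.** All of the machinery just listed is replaced by the inequality (7). Apart from the order of a $C^*$-algebra and the hypothesis of locality, the only analysis used is the Neumann series.
- **Theorem C.** We use the description of $\theta$-deformations due to Connes and Dubois-Violette [CDV], in which $\sigma$ becomes the ordinary transposition of indices. This removes the phase computations and the determination of the junk and of the centres in [MR, §6]. The connection is then given by a three-term Koszul formula. It was identified with the deformed classical Levi-Civita connection in [MR2]. We use neither that result nor the classical existence theorem.
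- **Theorem D.** This criterion appears to be new in this generality. Its closest antecedent is due to Arnlind and Hildebrandsson [AH]. For derivation-based calculi, they show that closedness of an analogous two-form is necessary, and that it is sufficient for free modules.

Lemma 1, the algebraic identities for $1+\Pi-PQ$, and the sufficiency argument in Theorem B follow [MR]. They are proved in full here, and no result of [MR] or [MR1] is assumed.

## 2. Two linear equations

The frame relation shows that $\alpha:T^3\to\operatorname{Hom}_{\mathcal B}(\Omega,T^2)$ is bijective, with inverse $F\mapsto\sum_jF(\omega_j)\otimes\omega_j^\dagger$. Two connections differ by a right linear map. Hence the connections are exactly the maps
$$\nabla_Ax=\sum_j\omega_j\otimes d\langle\omega_j,x\rangle+\alpha(A)x,\qquad A\in T^3,\tag{5}$$
and the *connection form* $A$ is uniquely determined.

**Lemma 1.** *The connection $\nabla_A$ is Hermitian and torsion-free if and only if*
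$$A=A^\dagger,\qquad (1-P)A=-W.\tag{6}$$
*If $A$ is one solution, then the solutions are exactly the tensors $A+C$ with $C=C^\dagger\in\mathrm{Sym}$.*

*Proof.* Applying $d$ to $\langle x,y\rangle=\sum_j\langle x,\omega_j\rangle\langle\omega_j,y\rangle$ shows that $\nabla_0$ is Hermitian. For $A=p\otimes q\otimes z$ we have
$$\langle y,\alpha(A)x\rangle^\dagger=\langle x,z^\dagger\rangle\, q^\dagger\langle p,y\rangle=\langle x,\alpha(A^\dagger)y\rangle .$$
By additivity, $\nabla_A$ is Hermitian if and only if $\langle x,\alpha(A-A^\dagger)y\rangle=0$ for all $x,y$. Since $t=\sum_j\omega_j\otimes\langle\omega_j,t\rangle$ for $t\in T^2$, this means $A=A^\dagger$.

Applying (1) to $x=\sum_j\omega_j\langle\omega_j,x\rangle$ gives $d_\Psi=\alpha(W)-(1-\Psi)\nabla_0$. Therefore
$$(1-\Psi)\nabla_A+d_\Psi=\alpha\big((1-P)A+W\big),$$
which gives the second equation.

The homogeneous equations are $C=C^\dagger$ and $PC=C$. Applying $\dagger$ to the latter gives $QC=C$ as well. ∎

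## 3. Proof of Theorem A

The two summands in (2) are orthogonal and $\dagger$-invariant. So $\Pi$ is self-adjoint and commutes with $\dagger$, and
$$P\Pi=\Pi P=Q\Pi=\Pi Q=\Pi .$$

Let $\tau_1,\dots,\tau_m$ be a frame of $T^3$, and let $e=(\langle\tau_i,\tau_j\rangle)$, a projection in $M_m(\mathcal B)$. The map $t\mapsto(\langle\tau_i,t\rangle)_i$ identifies $T^3$ isometrically with $e\mathcal B^m$. The right linear operators on $T^3$ then form the $*$-algebra $eM_m(\mathcal B)e$. We take norms and inequalities in the $C^*$-algebra $M_m(\overline{\mathcal B})$.

**Lemma 2.** *The operator $N=PQ-\Pi$ has norm less than $1$.*

*Proof.* Use (2) to write $\tau_i=\Pi\tau_i+(1-P)x_i+(1-Q)y_i$. Applying $P$ gives $(P-\Pi)\tau_i=P(1-Q)y_i$. So the projection $E=P-\Pi$ factors as
$$E=P(1-Q)F,\qquad\text{where}\quad Ft=\sum_iy_i\langle\tau_i,t\rangle .$$
Put $c=1+\|F\|^2$. Since $NN^*=PQP-\Pi$, we get
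$$E=EE^*\le c\,P(1-Q)P=c\,(E-NN^*).\tag{7}$$
Thus $NN^*\le(1-1/c)E$, and $\|N\|^2\le1-1/c$. ∎

The step from factorisation to inequality is the trivial direction of Douglas's lemma [D].

**Invertibility.** By Lemma 2, the matrix $1_m-N$ is invertible over $\overline{\mathcal B}$, and hence over $\mathcal B$ by locality. It commutes with $e$. So $R=1+\Pi-PQ$ is invertible on $T^3$, with inverse $\sum_nN^n$. Therefore $\dagger R\dagger=1+\Pi-QP$ is invertible too.

Put $A_0=-R^{-1}(W+PW^\dagger)$. The tensor $W+PW^\dagger$ lies in $\ker\Pi$. This subspace is invariant under $PQ$, and $N=PQ$ on it. This proves the series formula (4). Condition (3) says precisely that $A_0=A_0^\dagger$.

**Sufficiency.** Since $(1-P)R=1-P$, we always have
$$(1-P)A_0=(1-P)RA_0=-W .$$
If (3) holds, then $A_0$ therefore solves (6).

**Necessity.** Let $A$ solve (6). Applying $\dagger$ gives $(1-Q)A=-W^\dagger$. Hence
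$$R(1-\Pi)A=(1-PQ)A=(1-P)A+P(1-Q)A=-(W+PW^\dagger).$$
So $A_0=(1-\Pi)A$, which is fixed by $\dagger$. ∎

## 4. Proof of Theorem B

The definitions give $\dagger\alpha(C)\dagger=\beta(C^\dagger)$. Let $\nabla_A$ be a Hermitian torsion-free $\dagger$-bimodule connection. By Lemma 1, the Hermitian torsion-free connections are the $\nabla_A+\alpha(C)$ with $C=C^\dagger\in\mathrm{Sym}$. Such a connection is a $\dagger$-bimodule connection exactly when $\sigma\alpha(C)=-\beta(C)$, that is, when $K(C)=0$.

Since $\dagger K(C)\dagger=\sigma K(C^\dagger)$, the space $\mathrm{Sym}\cap\ker K$ is $\dagger$-invariant. It is therefore spanned by its $\dagger$-fixed elements. So uniqueness is equivalent to $\mathrm{Sym}\cap\ker K=0$.

It remains to see that every $C\in\ker K$ is central. For such $C$, the map $\alpha(C)=-\sigma^{-1}\beta(C)$ is left linear. Hence
$$\alpha(Cb)x=\alpha(C)(bx)=b\,\alpha(C)x=\alpha(bC)x,$$
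and $Cb=bC$. ∎

## 5. Proof of Theorem C

### Step 1. Removing the phases

Let $\mathfrak A$ be the noncommutative torus. This is the universal $C^*$-algebra generated by unitaries $u_n$, for $n\in\mathbb Z^r$, with $u_mu_n=\chi(m,n)u_{m+n}$. Thus $u_m^*=\chi(m,m)u_{-m}$. Let $\mathbb T^r$ act on $\mathfrak A$ so that the subspace of degree $-n$ is $\mathbb Cu_n$.

Following [CDV], let $V^k$ be the space of smooth $\mathfrak A$-valued covariant $k$-tensor fields on $M$ that are invariant under the diagonal action. Fourier expansion gives a bijection from smooth complex $k$-tensor fields onto $V^k$:
$$\sum_nx_n\longmapsto\sum_nx_nu_n .$$
Indeed, integration by parts shows that the Fourier components of a smooth field, scalar or $\mathfrak A$-valued, decrease rapidly in every $C^l$-norm. Diagonal invariance says exactly that the $n$th component for the action on $M$ takes values in $\mathbb Cu_n$.

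Identify $\mathcal B=V^0$ and $\Omega=V^1$ in this way. We use real local coordinates, sum over repeated Greek indices, and raise them with $g$. Write $t^*$ for the componentwise adjoint. The relations among the $u_n$ turn the deformed products and the involution of $\mathcal B$ into the pointwise ones, and give
$$(db)_\mu=\partial_\mu b,\qquad x^\dagger=-x^*,\qquad \langle x,y\rangle=x_\mu^*\,y^\mu .$$

The pointwise inverse of a smooth invariant matrix function is smooth and invariant. So $\mathcal B$ is local in its closure in $C(M,\mathfrak A)$. This norm is also the one used in [MR]. Both are invariant $C^*$-norms that equal the supremum norm in degree zero, so they agree because averaging over the torus is faithful.

### Step 2. A frame

Finite Fourier sums are $C^1$-dense in $C^\infty(M)$. By compactness, there are finitely many homogeneous scalar functions $f_j$, of degrees $n_j$, whose differentials span every complex cotangent space. Append their complex conjugates to the list.

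The bundle endomorphism $S=\sum_jdf_j\,g(d\bar f_j,\cdot)$ is positive, invertible, real and invariant. The scalar forms $e_j=S^{-1/2}df_j$ therefore have degrees $n_j$, are permuted by conjugation, and satisfy $\sum_je_j\,g(\bar e_j,\cdot)=1$. Hence
$$\omega_j=e_ju_{n_j}$$
is a frame of $\Omega$.

Put $b_j=f_ju_{n_j}\in\mathcal B$. Every $x\in\Omega$ equals $\sum_jdb_j\langle S^{-1}db_j,x\rangle$. By the Leibniz rule, the elements $a\,db$ span $\Omega$.

### Step 3. The differential structure

Pointwise multiplication $V^1\otimes_{\mathcal B}V^{k-1}\to V^k$ has inverse $t\mapsto\sum_j\omega_j\otimes\langle\omega_j,t\rangle$, where the first index of $t$ is contracted. Thus $T^k=V^k$. Under this identification:

- $t^\dagger$ is $(-1)^kt^*$ with the order of the indices reversed;
- $\langle t,t'\rangle$ is the full contraction of $t^*$ with $t'$;
- $\sigma$ is the transposition $(\sigma t)_{\mu\nu}=t_{\nu\mu}$, because $u_mu_n=\chi(m,n)\chi(n,m)^{-1}u_nu_m$.

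So $\sigma$ is a well-defined, self-adjoint, involutive bimodule map that commutes with $\dagger$.

If $x=\sum a_i\,db_i$, then $(1-\Psi)\sum da_i\otimes db_i$ has components $\frac12(\partial_\mu x_\nu-\partial_\nu x_\mu)$. Hence $J\subset\operatorname{Im}\Psi$, and these are the components of $d_\Psi x$. We have a Hermitian differential structure.

The operators $P$ and $Q$ symmetrise the first two and the last two indices. Let $\Pi$ be total symmetrisation. It is the identity on its range $\mathrm{Sym}$, and it kills $L=\operatorname{Im}(1-P)+\operatorname{Im}(1-Q)$. An adjacent transposition changes a tensor by an element of $L$, and hence so does every permutation. Thus $\operatorname{Im}(1-\Pi)\subset L$, which proves (2).

### Step 4. Existence

In $W$ the constant unitaries $u_{n_j}$ cancel:
$$W_{\mu\nu\rho}=-\tfrac12\sum_j(\partial_\mu e_{j\nu}-\partial_\nu e_{j\mu})\,\bar e_{j\rho}.$$
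Since conjugation permutes the $e_j$, this is a real scalar tensor. It is antisymmetric in $\mu,\nu$. Put $A=-(1+4PQ)W$, which in components is Koszul's formula
$$A_{\mu\nu\rho}=-W_{\mu\nu\rho}+W_{\rho\nu\mu}+W_{\rho\mu\nu}.$$

The tensor $A$ is real and antisymmetric in $\mu,\rho$, so $A=A^\dagger$. The sum of its last two terms is symmetric in $\mu,\nu$, so $(1-P)A=-W$. By Lemma 1, $\nabla_A$ is Hermitian and torsion-free. By Theorem A, the structure is $\dagger$-concordant.

On $V^1$ we have $x^\dagger=-x^*$, and on $V^2$ we have $t^\dagger=\sigma t^*$. So the $\dagger$-bimodule condition reads $\nabla(x^*)=(\nabla x)^*$. It holds for $\nabla_A$, because
$$(\nabla_Ax)_{\mu\nu}=\sum_je_{j\mu}\,\partial_\nu(\bar e_{j\rho}\,x^\rho)-A_{\mu\nu\rho}\,x^\rho$$
is a differential operator with real scalar coefficients.

This step uses only that the frame is homogeneous and stable under conjugation. Multiplying frame elements by constant phases changes neither $W$ nor $\nabla_0$, so the $\dagger$-invariant homogeneous frames of [MR] are covered too.

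### Step 5. Uniqueness

Let $C\in Z(\mathrm{Sym})$ satisfy $K(C)=0$. Since $C$ is totally symmetric, this says
$$C_{\mu\nu\rho}\,x^\rho+x^\rho\,C_{\mu\nu\rho}=0\qquad\text{for all }x\in\Omega.$$
The tensor $C$ commutes with $b_j=f_ju_{n_j}$. So its components commute with $u_{n_j}$ where $f_j\neq0$, and by continuity on the support of $f_j$. Outside that support, $df_j=0$. Taking $x=db_j$ therefore gives
$$2\,C_{\mu\nu\rho}\,(\partial^\rho f_j)\,u_{n_j}=0$$
on all of $M$. The $df_j$ span every cotangent space, so $C=0$. Theorem B now gives uniqueness. ∎

## 6. Proof of Theorem D

By (1), the expressions defining $D(xb\otimes y)$ and $D(x\otimes by)$ differ by $(P-Q)(x\otimes db\otimes y)$. So $D$ is well defined. Moreover $DG=[W-W^\dagger]$.

If $A$ solves (6), then
$$W-W^\dagger=-(1-P)A+(1-Q)A=PA-QA,$$
so $DG=0$.

Conversely, suppose that $W-W^\dagger=p+q$ with $p\in\operatorname{Im}P$ and $q\in\operatorname{Im}Q$. Applying $\dagger$ gives $p^\dagger+q^\dagger=-(W-W^\dagger)$. Hence $U=\frac12(p-q^\dagger)$ lies in $\operatorname{Im}P$ and satisfies $U-U^\dagger=W-W^\dagger$. Then $A=U-W$ solves (6).

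Finally, $D(da\otimes db)=0$ because $d_\Psi d=0$. So $D$ vanishes on $J$. ∎

Under the hypotheses of Theorem A, $\dagger$-concordance is therefore the same as $DG=0$. When $\operatorname{Im}\Psi=J$, every symmetric metric, meaning one with $\Psi G=G$, has a Hermitian torsion-free connection.
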